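# Chordality and positive extensions: measurable patterns and non-amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levene, Lin and Todorov characterised the domains on which all partially positive Schur multipliers have positive extensions by an operator approximation property. We show that this property is equivalent to a measurable form of chordality. We then remove amenability from their extension theorem for positive definite functions in two settings: connected locally compact groups, and domains of finite Haar measure. The main new tool is a Krein-type completion theorem equivariant under any group of $C^1$ diffeomorphisms of the line. We also prove the converse conjectured by Bakonyi and Timotin.

## 1. Introduction

Graphs are reflexive, and $\sim$ denotes adjacency. A *hole* is a cyclic sequence of $n\ge4$ vertices in which consecutive terms are adjacent and non-consecutive terms are not. A graph without holes is *chordal*.

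A symmetric subset $U\ni e$ of a group $G$ defines a graph by $x\sim y\iff x^{-1}y\in U$. We call $U$ chordal if this graph is chordal. A function $u:U\to B(\mathcal H)$ is *positive definite* if $(u(x_i^{-1}x_j))_{i,j}\ge0$ for every finite clique $\{x_i\}$.

Let $(X,\mu)$ be a standard $\sigma$-finite measure space. A subset of $X\times X$ is *marginally null* if it lies in $(Z\times X)\cup(X\times Z)$ for a null set $Z$. Write $\subseteq_\omega$ for inclusion up to a marginally null set.

As in [LLT], a *positivity domain* is a set $\kappa\subseteq X\times X$ that, up to marginally null sets, is symmetric, contains the diagonal, and is the $\omega$-closure of its $\omega$-interior. Here the $\omega$-open sets are the countable unions of measurable rectangles. The space $\mathcal S(\kappa)$ is the weak* closure of the Hilbert–Schmidt operators with kernels supported in $\kappa$. A Schur multiplier on $\kappa$ is *partially positive* if it is positive on every square $\alpha\times\alpha\subseteq\kappa$.

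### Previous results

* For finite patterns, positive completions always exist exactly when the pattern is chordal [GJSW, PPS]. The same holds for discrete $X$ [LLT, Theorem 2.5].
* For general $X$, [LLT, Theorem 4.8] proves (i)$\Leftrightarrow$(ii) of Theorem A below. Lin and Todorov [LT] give an operator system criterion for operator-valued multipliers. Neither criterion describes the sets $\kappa$ geometrically.
* [LLT, Theorem 5.6] concerns an amenable group $G$ satisfying the Lebesgue density theorem, and a symmetric set $E\ni e$ that is the closure of its interior. Suppose $E^*=\{(s,t):ts^{-1}\in E\}$ satisfies (ii) below. Then every $u$ in the Fourier–Stieltjes algebra $B(G)$ that is positive definite on $E$ agrees on $E$ with a continuous positive definite function on $G$.
* Bakonyi and Timotin [BT1] proved extension from chordal subsets of amenable groups. They conjectured that every non-chordal set carries a non-extendable operator-valued positive definite function [BT1, Conjecture 2.4].
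* Without amenability, extension is known for balls in free groups [BT2], and a dual factorisation theorem is known for certain free products [JKLM]. Operator system reformulations for discrete groups appear in [KLTS]. Completions on band-like domains are studied in [WP].

### New results

**Theorem A.** *For a positivity domain $\kappa$, the following are equivalent.*

(i) *Every partially positive Schur multiplier on $\kappa$ has a positive extension.*

(ii) *Every positive operator in $\mathcal S(\kappa)$ is a weak\* limit of sums of positive rank one operators in $\mathcal S(\kappa)$.*

(iii) *$X$ is a countable union of measurable sets $X_k$ with $X_k\times X_k\subseteq_\omega\kappa$, and $\kappa$ has no measurable hole.*

A *measurable hole* is a cyclic sequence of non-null measurable sets $\alpha_1,\dots,\alpha_n$, $n\ge4$, such that $\alpha_i\times\alpha_j\subseteq_\omega\kappa$ for consecutive $i,j$, and $\alpha_i\times\alpha_j\subseteq_\omega\kappa^c$ for distinct non-consecutive $i,j$.

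**Theorem B.** *Let $G$ be a locally compact group with identity component $G^0$, and let $U$ be a symmetric open neighbourhood of $e$.*

1. *Suppose $U$ is chordal. Every weakly continuous positive definite $u:U\to B(\mathcal H)$ has a weakly continuous positive definite extension to $G$ in each of these cases:*

   (a) *$G$ is connected, or $G^0\not\subseteq U$;*

   (b) *$U$ has finite Haar measure, and $G$ is second countable or discrete;*

   (c) *$G$ is amenable.*

2. *Suppose $U$ is the interior of its closure and is not chordal. Then, for some $n$, there is an $M_n$-valued function with entries in $B(G)$ whose restriction to $U$ is positive definite and has no positive definite extension.*

Case (c) is the theorem of [BT1], included for completeness. Cases (a) and (b) need no amenability, no Lebesgue density theorem, and no assumption that $u$ comes from $B(G)$. Section 7 shows that the operator hypothesis of [LLT, Theorem 5.6] is exactly chordality of the interior of $E$. For discrete groups, part 2 proves the Bakonyi–Timotin conjecture, of which I know no earlier proof.

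Case (a) rests on the next two theorems. A scalar kernel defined on the adjacent pairs of a graph is *partially positive* if it is positive semidefinite on finite cliques. A *completion* is a positive semidefinite extension to all pairs.

**Theorem C.** *Let $(J_x)_{x\in X}$ be nonempty open intervals, with $x\sim y$ when $J_x\cap J_y\ne\emptyset$. Let any group act on the set $X$, and on $\mathbb R$ by $C^1$ diffeomorphisms, so that $J_{gx}=gJ_x$. Then every invariant partially positive kernel has an invariant completion.*

**Theorem D.** *Let $U$ be an open chordal set generating a locally compact group $G$, with $G^0\not\subseteq U$. Then $G$ acts on $\mathbb R$ by smooth diffeomorphisms, with $G^0$ acting continuously and transitively, so that*
$$U=\{g:gJ\cap J\neq\emptyset\}$$
*for a bounded open interval $J$.*

For example, Krein's extension theorem holds on these domains in the universal cover of $SL_2(\mathbb R)$.

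I do not settle Theorem B(1) for all groups. In particular, general infinite chordal subsets of non-amenable discrete groups remain open, although Theorem C covers those arising from $C^1$ actions on the line.

## 2. Chordal graphs

Write $N[A]$ for the set of vertices adjacent to some vertex of $A$, and put $\partial A=N[A]\setminus A$. We use two classical facts.

**(F1)** [GJSW] On a finite chordal graph, every partially positive kernel has a completion. If the kernel is strictly positive on cliques, it has a unique strictly positive completion whose inverse vanishes at all non-adjacent pairs.

By Tychonoff's theorem, the first assertion also holds for infinite chordal graphs. Thus there are *Gram vectors* $v_x$ in a Hilbert space with $K(x,y)=\langle v_y,v_x\rangle$ whenever $x\sim y$.

**(F2)** [Ga] A finite graph is chordal if and only if it is the intersection graph of a family of subtrees of a tree. Finitely many pairwise intersecting subtrees have a common vertex.

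Replacing each vertex by a clique of copies preserves chordality.

We also use the standard obstruction on the $n$-cycle, $n\ge4$. Define a symmetric matrix $c$ by
$$c_{ii}=1,\qquad c_{i,i+1}=1\ \ (i<n),\qquad c_{1n}=-1,\tag{1}$$
with zeros at non-adjacent pairs. It is positive on each clique of the cycle. No positive semidefinite matrix agrees with it on the cycle, since the Gram vectors would be unit vectors with $v_1=\dots=v_n=-v_1$.

**Lemma 1.** *In a chordal graph, let $C$ be a nonempty connected set and $B$ a component of the complement of $N[C]$. Then $\partial B$ is a clique.*

*Proof.* We have $\partial B\subseteq\partial C$. Two non-adjacent vertices of $\partial B$ could be joined by a shortest path through $B$ and by a shortest path through $C$. There are no edges between $B$ and $C$, so these paths would form a hole. ∎

**Lemma 2.** *Let the vertices of a graph be partially ordered, and let $\perp$ be a symmetric relation disjoint from $\sim$. Assume both relations pass to smaller vertices. Assume also that whenever $\alpha\not\sim\beta$, there are $\alpha'\le\alpha$ and $\beta'\le\beta$ with $\alpha'\perp\beta'$. If the graph has a hole, it has one whose non-consecutive terms are all related by $\perp$.*

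*Proof.* Let $\alpha_1,\dots,\alpha_n$ be a hole. For each non-consecutive pair, choose $\alpha_{ij}\le\alpha_i$ and $\alpha_{ji}\le\alpha_j$ with $\alpha_{ij}\perp\alpha_{ji}$. Shrinking one pair at a time, arrange that any two of these finitely many vertices are related by $\sim$ or by $\perp$. It suffices to show that the graph they span is not chordal.

Each $R_i=\{\alpha_{ij}\}_j$ is a nonempty clique. For $i\ne j$, the union $R_i\cup R_j$ is a clique exactly when $i,j$ are consecutive. If the graph were chordal, represent it by subtrees, and let $T_i$ be the intersection of the subtrees representing $R_i$. By (F2), the $T_i$ are nonempty subtrees whose intersection graph is an $n$-cycle. This contradicts (F2). ∎

**Lemma 3.** *Let $K$ be an $M_d$-valued kernel on a locally finite chordal graph, strictly positive on cliques. For a finite vertex set $F$, let $K_F$ be the strictly positive completion on $F$ whose inverse vanishes at non-adjacent pairs. Then each entry $K_F(x,y)$ is eventually constant as $F$ increases.*

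The limit is therefore a completion that is preserved by isomorphisms of the data. We call it the *canonical completion*.

*Proof.* The matrix $K_F$ exists uniquely by (F1), applied to $F\times\{1,\dots,d\}$. If $x,y$ lie in different components, then $K_F(x,y)=0$.

Otherwise, choose a finite connected set $C\ni x,y$, put $F_0=N[C]$, and let $F\supseteq F_0$. The inverse of $K_F|_{F_0}$ is the Schur complement in $K_F^{-1}$ of the block indexed by $F\setminus F_0$. That block splits along the components $B$ of the complement of $F_0$. Each component contributes a term supported on $\partial B\times\partial B$. By Lemma 1, the Schur complement vanishes at non-adjacent pairs. Uniqueness gives $K_F|_{F_0}=K_{F_0}$. ∎

## 3. Proof of Theorem A

By [LLT, Theorems 4.8 and 3.6], conditions (i) and (ii) are equivalent and imply the existence of the sets $X_k$. By [LLT, Theorem 4.1 and Proposition 4.3], every Schur multiplier on $\kappa$ agrees almost everywhere with $\langle b(y),a(x)\rangle$ for some bounded measurable $a,b:X\to\ell^2$.

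**(i)$\Rightarrow$(iii).** Suppose $\alpha_1,\dots,\alpha_n$ is a measurable hole. Shrink each $\alpha_i$ so that it has finite measure and lies in some $X_k$. The sets are then disjoint up to null sets, because distinct vertices of the cycle have different closed neighbourhoods.

Consider the Schur multiplier $\varphi=\sum c_{ij}1_{\alpha_i\times\alpha_j}$, with $c$ as in (1). If $\alpha\times\alpha\subseteq\kappa$, the indices $i$ with $\mu(\alpha\cap\alpha_i)>0$ form a clique of the cycle. So $\varphi|_\kappa$ is partially positive. Averaging a positive extension over the rectangles $\alpha_i\times\alpha_j$ would give a positive semidefinite matrix agreeing with $c$ on the cycle. This is impossible.

**(iii)$\Rightarrow$(i).** Form a graph whose vertices are the non-null sets $\alpha$ with $\alpha\times\alpha\subseteq_\omega\kappa$, ordered by inclusion. Put
$$\alpha\sim\beta\iff\alpha\times\beta\subseteq_\omega\kappa,\qquad
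\alpha\perp\beta\iff\alpha\times\beta\subseteq_\omega\kappa^c.$$
Up to a marginally null set, $\kappa^c$ is a countable union of rectangles. Hence Lemma 2 applies, and the graph is chordal.

Let $\varphi$ be a partially positive Schur multiplier. Replace each vertex $\alpha$ by the copies $(\alpha,f)$, $f\in L^1(\alpha)$. For $\alpha\sim\beta$, define
$$K((\alpha,f),(\beta,g))=\iint\varphi(x,y)\overline{f(x)}g(y)\,d\mu(x)\,d\mu(y).$$
The union of a finite clique is, after deleting a null set, the side of a square in $\kappa$. So $K$ is partially positive, and (F1) provides Gram vectors $w(\alpha,f)$.

Computing norms within cliques shows that:

* $w(\alpha,f)$ is linear in $f$;
* $\|w(\alpha,f)\|\le\|\varphi\|_\infty^{1/2}\|f\|_1$;
* $w(\alpha',f)=w(\alpha,f)$ when $\alpha'\subseteq\alpha$ and $f\in L^1(\alpha')$.

We may take the $X_k$ disjoint and non-null. Then $f\mapsto\sum_kw(X_k,1_{X_k}f)$ is a bounded map from $L^1(X)$ to a Hilbert space. It therefore has the form $f\mapsto\int f\zeta\,d\mu$, with $\zeta$ bounded and strongly measurable.

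The function $\psi(x,y)=\langle\zeta(y),\zeta(x)\rangle$ is a positive Schur multiplier. By construction, $\psi=\varphi$ almost everywhere on each rectangle in $\kappa\cap(X_k\times X_l)$, and hence on each rectangle in $\kappa$.

Finally, represent $\psi-\varphi$ on $\kappa$ by $\theta(x,y)=\langle b(y),a(x)\rangle$. Since $\ell^2$ is separable, $\{\theta\ne0\}$ is a countable union of rectangles. Each of these meets every rectangle in $\kappa$ in a null rectangle, which is marginally null. Thus $\{\theta\ne0\}$ is marginally disjoint from the $\omega$-interior of $\kappa$. Being $\omega$-open, it is also marginally disjoint from the $\omega$-closure of that interior, which is $\kappa$. So $\psi$ extends $\varphi$. ∎

## 4. Proof of Theorem C

We start with any completion and damp it weakly on a very large range of scales. The damping will erase the dependence on both the initial completion and the coordinate on $\mathbb R$.

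### The construction

Let $K$ be the given kernel. A *realisation* is a Hilbert space $H$ with Gram vectors $(v_x)$ for $K$. One exists by (F1), since interval graphs are chordal.

For a compact interval $I$, let $P_I$ be the projection onto $\overline{\operatorname{span}}\{v_x:I\subseteq J_x\}$, and put $Q_I=1-P_I$. These projections $Q_I$ increase with $I$. Write
$$I(t,\lambda)=[t-1/\lambda,\ t+1/\lambda],\qquad Q(t,\lambda)=Q_{I(t,\lambda)}.$$
Because the $J_x$ are open, $\|Q(t,\lambda)\xi\|$ is upper semicontinuous in $(t,\lambda,\xi)$. This gives the measurability needed below.

For $0<\varepsilon<1$ and continuous $\rho:\mathbb R\to(0,\infty)$, put
$$M=e^{1/\varepsilon^2},\qquad V_\rho(t)=\varepsilon\int_0^{M\rho(t)}Q(t,\lambda)\,d\lambda.$$
This positive operator is norm continuous in $t$. Indeed, $Q(t,\lambda)\le Q(t',\lambda-R^2|t-t'|)$ whenever $R^2|t-t'|<\lambda\le R$, so $\int_0^RQ(t,\lambda)\,d\lambda$ is $R^2$-Lipschitz in $t$.

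For any norm continuous $V\ge0$, define contractions $T(t,s)$, $t\ge s$, by
$$\partial_tT(t,s)=-V(t)T(t,s),\qquad T(s,s)=1,$$
and set $T(s,t)=T(t,s)^*$. Write $T_\rho$ for the propagator of $V_\rho$.

The kernel $T$ is positive semidefinite. For $t_1\le\dots\le t_n$, the matrix $(T(t_i,t_j))$ equals $LDL^*$, where $L$ is its lower triangular part including the diagonal, and $D$ is diagonal with
$$D_1=1,\qquad D_i=1-T(t_i,t_{i-1})T(t_i,t_{i-1})^*\ge0.$$

If $a(t)=T(t,s_0)\xi$ and $b(t)=T(s_1,t)^*\eta$ on $[s_0,s_1]$, then $\dot a=-Va$ and $\dot b=Vb$. Differentiating their squared norms gives
$$\int_{s_0}^{s_1}\langle Va,a\rangle\,dt\le\tfrac12\|\xi\|^2,\qquad
\int_{s_0}^{s_1}\langle Vb,b\rangle\,dt\le\tfrac12\|\eta\|^2.\tag{2}$$

In Steps 1 and 2, fix $x,y$, points $s_0\in J_y$ and $s_1\in J_x$, and put $C=K(x,x)+K(y,y)$. By taking adjoints we may assume $s_0\le s_1$.

### Step 1: independence of the realisation and of $\rho$

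Let tildes refer to a second realisation and a second function $\tilde\rho$. We claim that
$$\Delta:=\langle T_\rho(s_1,s_0)v_y,v_x\rangle-\langle\tilde T_{\tilde\rho}(s_1,s_0)\tilde v_y,\tilde v_x\rangle\longrightarrow0\quad(\varepsilon\to0).\tag{3}$$

The set $\{z:I\subseteq J_z\}$ is a clique. So there is a partial isometry $W_I:H\to\tilde H$, with initial projection $P_I$, sending $v_z$ to $\tilde v_z$ for these $z$. For nested intervals,
$$W_IP_L=\tilde P_LW_I=\begin{cases}W_L,&I\subseteq L,\\ W_I,&L\subseteq I.\end{cases}\tag{4}$$

Suppose $I,L\subseteq\hat I$, and let $Z$ be either $W_I-W_L$ or $\tilde Q_LW_I-W_IQ_L$. By (4), $ZP_{\hat I}=0$ and $\tilde P_{\hat I}Z=0$. Since $\|Z\|\le2$,
$$|\langle Z\xi,\eta\rangle|\le\|Q_{\hat I}\xi\|^2+\|\tilde Q_{\hat I}\eta\|^2.\tag{5}$$

Put $a(t)=T_\rho(t,s_0)v_y$ and $b(t)=\tilde T_{\tilde\rho}(s_1,t)^*\tilde v_x$, and define
$$\mathcal E(t,\nu)=\|Q(t,\nu)a(t)\|^2+\|\tilde Q(t,\nu)b(t)\|^2.$$
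Choose $\nu_0$ with $I(s_0,\nu_0)\subseteq J_y$ and $I(s_1,\nu_0)\subseteq J_x$. Take $\varepsilon$ so small that $\sqrt M>\nu_0$ and $2\sqrt M\le M\min(\rho,\tilde\rho)$ on $[s_0,s_1]$.

Fix $\nu\in[\nu_0,\sqrt M]$. Consider a grid $t_j=\sigma+j\ell$ of mesh $\ell=1/(2\nu)$. For $t\in[t_j,t_{j+1})$, put $I_t=[t_j-\ell,t_j+2\ell]$. Then
$$I(t,2\nu)\subseteq I_t\subseteq I(t,\nu).$$
The function $F(t)=\langle W_{I_t}a(t),b(t)\rangle$ satisfies $F(s_1)-F(s_0)=\Delta$.

The intervals used on the two sides of $t_j$ both lie in $I(t_j,\nu)$. By (5), the jump of $F$ at $t_j$ has modulus at most $\mathcal E(t_j,\nu)$.

Between grid points,
$$\dot F(t)=\big\langle(\tilde V_{\tilde\rho}(t)W_{I_t}-W_{I_t}V_\rho(t))a(t),b(t)\big\rangle.$$
By (4), the terms with $\lambda\le\nu$ cancel, and those with $\lambda\ge2\nu$ vanish. Applying (5) to the remaining terms gives $|\dot F(t)|\le\varepsilon\nu\,\mathcal E(t,\nu)$.

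Add these bounds and average over $\sigma\in[0,\ell)$. This yields
$$|\Delta|\le3\nu\int_{s_0}^{s_1}\mathcal E(t,\nu)\,dt.$$
Now multiply by $\varepsilon/\nu$, integrate over $\nu\in[\nu_0,\sqrt M]$, and use (2):
$$\varepsilon\log(\sqrt M/\nu_0)\,|\Delta|
\le3\int_{s_0}^{s_1}\big(\langle V_\rho a,a\rangle+\langle\tilde V_{\tilde\rho}b,b\rangle\big)\,dt\le\tfrac32C.$$
Since $\varepsilon\log\sqrt M=1/(2\varepsilon)$, this proves (3).

### Step 2: independence of the coordinate

Let $g$ be a $C^1$ diffeomorphism of $\mathbb R$, and put $\rho=|g'|$. Define
$$V^g(t)=\varepsilon\rho(t)\int_0^MQ_{g^{-1}I(gt,\lambda)}\,d\lambda
=\varepsilon\int_0^{M\rho(t)}Q_{L(t,\lambda)}\,d\lambda,$$
where $L(t,\lambda)=g^{-1}I(gt,\lambda/\rho(t))$. This is norm continuous by the earlier argument, applied to the intervals $gJ_z$. Let $T^g$ be its propagator. We claim that
$$\langle(T_\rho(s_1,s_0)-T^g(s_1,s_0))v_y,v_x\rangle\longrightarrow0.\tag{6}$$

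Fix $\delta\in(0,1)$. Because $g$ is $C^1$, there is $\Lambda$, independent of $\varepsilon$, such that
$$I(t,(1+\delta)\lambda)\subseteq L(t,\lambda)\subseteq I(t,\lambda/(1+\delta))$$
for $t\in[s_0,s_1]$ and $\lambda\ge\Lambda$. Integrating the corresponding inequalities between projections gives
$$V^g\le(1+\delta)V_\rho+2\varepsilon\Lambda,\qquad
V_\rho\le(1+\delta)V^g+2\varepsilon\Lambda.$$
Consequently, $D=\delta(V_\rho+V^g)+2\varepsilon\Lambda$ satisfies
$$\pm(V^g-V_\rho)\le D,\qquad D\le3\delta V_\rho+4\varepsilon\Lambda,\qquad D\le3\delta V^g+4\varepsilon\Lambda.$$

Put $a(t)=T_\rho(t,s_0)v_y$ and $b(t)=T^g(s_1,t)^*v_x$. The quantity in (6) equals $\int_{s_0}^{s_1}\langle(V^g-V_\rho)a,b\rangle\,dt$. By (2), its modulus is at most
$$\tfrac12\int_{s_0}^{s_1}\big(\langle Da,a\rangle+\langle Db,b\rangle\big)\,dt
\le\big(\tfrac34\delta+2\varepsilon\Lambda(s_1-s_0)\big)C.$$
Letting $\varepsilon\to0$ and then $\delta\to0$ proves (6).

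### Step 3: the invariant completion

Fix a realisation and an ultrafilter on $(0,1)$ converging to $0$. Taking limits along this ultrafilter, define
$$\hat K(x,y)=\lim_\varepsilon\langle T_1(t,s)v_y,v_x\rangle,\qquad t\in J_x,\ s\in J_y.$$
On compact subsets of $J_y$ we have $\|V_1(s)v_y\|=O(\varepsilon)$. Hence $s\mapsto T_1(t,s)v_y$ is $O(\varepsilon)$-Lipschitz on compact subintervals of $J_y$. So $\hat K(x,y)$ does not depend on $s$, and by symmetry it does not depend on $t$.

Taking $s=t$ shows that $\hat K$ extends $K$. It is positive semidefinite because $T_1$ is.

Let $g$ belong to the acting group. Invariance of $K$ makes $\tilde v_z=v_{g^{-1}z}$ another realisation, with $\tilde Q_I=Q_{g^{-1}I}$. Thus $V^g(t)=|g'(t)|\tilde V_1(gt)$. Uniqueness for the differential equation gives $T^g(t,s)=\tilde T_1(gt,gs)$, whether $g$ preserves or reverses orientation.

Applying (3), then (6), then (3) again, we obtain
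$$\begin{aligned}
\langle T_1(t,s)v_y,v_x\rangle
&=\langle T_{|g'|}(t,s)v_y,v_x\rangle+o(1)\\
&=\langle\tilde T_1(gt,gs)\tilde v_{gy},\tilde v_{gx}\rangle+o(1)\\
&=\langle T_1(gt,gs)v_{gy},v_{gx}\rangle+o(1).
\end{aligned}$$
Therefore $\hat K(x,y)=\hat K(gx,gy)$. ∎

## 5. Proof of Theorem D

Components and the boundary $\partial$ in this section refer to the graph of $U$.

**Step 1: a set comparable with its nearby translates.** The set $U\cap G^0$ is not dense in $G^0$. Otherwise, take $g\in G^0\setminus U$. Intersecting four dense open sets gives $z\in G^0$ with $z,zg,g^{-1}z,g^{-1}zg\in U$. Then $e,z,g,zg$ is a hole.

Choose $y\in G^0$ outside the closure of $U\cap G^0$. Let $B$ be the component of $y$ in $G\setminus U=G\setminus N[e]$. By Lemma 1, $\partial B$ is a clique. The set $B$ is closed, since a point of its closure lies outside $U$ and is adjacent to a point of $B$.

The set
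$$O=\{g\in G^0:g\sim e,\ gy\sim y,\ g\not\sim y\}$$
is a neighbourhood of $e$ in $G^0$. For $g\in O$, the set $gB$ is the component of $y$ in $G\setminus N[g]$. Let $D\subseteq B\cap gB$ be the component of $y$ in $G\setminus N[\{e,g\}]$.

If $D$ differs from both $B$ and $gB$, choose $p\in B\cap\partial D$ and $q\in gB\cap\partial D$. Then $p\sim g$, $p\not\sim e$, $q\sim e$ and $q\not\sim g$. Lemma 1 gives $p\sim q$, so $e,g,p,q$ is a hole. Hence $gB\subseteq B$ or $B\subseteq gB$.

**Step 2: the translates form a line.** The set $\Sigma=\{g\in G^0:gB\subseteq B\}$ is a closed monoid, and $O\subseteq\Sigma\cup\Sigma^{-1}$. The stabiliser of $B$ in $G^0$ is $G_B=\Sigma\cap\Sigma^{-1}$.

By the Gleason–Yamabe theorem [MZ], $O$ contains a compact normal subgroup $N$ of $G^0$ such that $G^0/N$ is a Lie group. In a compact group, the inverse of an element is a cluster point of its positive powers. So $N\subseteq G_B$.

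Let $\mathfrak g$ be the Lie algebra of $G^0/N$. Consider the tangent wedge, a standard device of Lie semigroup theory [HHL]:
$$\mathfrak w=\{Z\in\mathfrak g:\exp(tZ)\in\Sigma/N\text{ for all }t\ge0\}.$$
It is a closed convex cone by the Lie product formula. For each $Z$, one choice of sign gives $\exp(\pm Z/n)\in\Sigma/N$ for infinitely many $n$. Taking powers and limits shows that $\mathfrak w\cup-\mathfrak w=\mathfrak g$. Also $\mathfrak w\neq\mathfrak g$, since $y^{-1}\notin\Sigma$.

Thus $\mathfrak w$ is a half-space. Its boundary $\mathfrak w\cap-\mathfrak w$ is the Lie algebra of $G_B/N$. So $Y=G^0/G_B$ is a connected smooth one-dimensional manifold.

For $t=gG_B$, put $B_t=gB$. These sets are distinct. Fix $Z\in\mathfrak w\setminus(-\mathfrak w)$. In each local chart $s\mapsto g\exp(sZ)G_B$, the sets $B_t$ strictly decrease. These charts orient $Y$, and strict decrease rules out a circle. We may therefore identify $Y$ smoothly with $\mathbb R$ so that $B_t$ strictly decreases in $t$. The group $G^0$ preserves the orientation.

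**Step 3: the intervals.** For $z\in G$, put
$$A_z=\{t:z\in B_t\},\qquad C_z=\{t:z\in N[B_t]\},\qquad J_z=C_z\setminus A_z.$$
Both $A_z\subseteq C_z$ are lower sets. The first is closed, and the second is open because $N[B]=BU$ is open. All three sets are $G^0$-equivariant. Since each $\partial B_t$ is a clique,
$$J_z\cap J_w\neq\emptyset\implies z\sim w.\tag{7}$$

Call $z$ *proper* if $A_z\ne\emptyset$ and $C_z\neq\mathbb R$. In that case $J_z=(a_z,b_z)$ is bounded and nonempty. The identity is proper, since $e\in y^{-1}B$ and $e\notin N[B]$.

Suppose $z$ is proper and $w\sim z$. Then $C_w\supseteq A_z\ne\emptyset$ and $A_w\subseteq C_z\ne\mathbb R$. If $w$ were not proper, $J_w$ would be unbounded. It would then meet $gJ_w=J_{gw}$ for every $g\in G^0$. By (7), this would give $G^0=w^{-1}G^0w\subseteq U$, contrary to assumption.

The graph is connected, so every vertex is proper. If $b_z\le a_w$, then at $t=a_w$ we have $w\in B_t$ and $z\notin N[B_t]$, so $z\not\sim w$. Thus (7) is an equivalence.

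**Step 4: the action of $G$.** Put $S_t=\partial B_t=\{z:t\in J_z\}$. These sets are distinct: if $s<t$, the connected set $B_s\supsetneq B_t$ meets $S_t$ but not $S_s$.

For $h\in G$,
$$G\setminus N[h]=\{z:a_z\ge b_h\}\ \sqcup\ \{z:b_z\le a_h\}.$$
Since $G^0$ acts continuously and transitively, the intervals of these two families cover $(b_h,\infty)$ and $(-\infty,a_h)$ respectively. So the two families are the components of $G\setminus N[h]$, with boundaries $S_{b_h}$ and $S_{a_h}$. One of them is $hB$.

Every $G$-translate of $\partial B$ is therefore some $S_t$. Define $ht$ by $hS_t=S_{ht}$. This extends the action of $G^0$ and satisfies $J_{hz}=hJ_z$.

The quotient of $G^0$ by the kernel of its action is a Lie group acting smoothly and transitively on $\mathbb R$. Conjugation by $h$ induces a continuous, hence smooth, automorphism of this quotient. The identity $h(g\cdot0)=(hgh^{-1})(h\cdot0)$ now shows that $h$ acts smoothly. Taking $J=J_e$ completes the proof. ∎

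## 6. Proof of Theorem B

### Part 1

Extension by zero from an open subgroup preserves continuity and positive definiteness. We may therefore assume that $U$ generates $G$.

On $G\times\mathcal H$, consider the invariant partially positive kernel
$$K((x,\xi),(y,\eta))=\langle u(x^{-1}y)\eta,\xi\rangle,\qquad x^{-1}y\in U.$$
The Gram vectors of any completion have the form $w_x\xi$ with $w_x$ bounded and linear, because $\{x\}\times\mathcal H$ is a clique. For $x\sim y$,
$$\|w_x\xi-w_y\xi\|^2=2\operatorname{Re}\langle(u(e)-u(x^{-1}y))\xi,\xi\rangle.$$
So $x\mapsto w_x$ is strongly continuous. If the completion is invariant, then $g\mapsto w_e^*w_g$ is the required extension. It remains to find an invariant completion.

**Case (a).** If $U=G$, there is nothing to prove. Otherwise apply Theorem D, and then Theorem C with $J_{(x,\xi)}=xJ$.

**Case (c).** Following [BT1], take any completion and apply a right-invariant mean to the bounded continuous functions $g\mapsto\langle w_{gy}\eta,w_{gx}\xi\rangle$.

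**Case (b).** The group is now second countable, since in the discrete case it is finitely generated. By pointwise compactness, it suffices to treat finite-dimensional subspaces of $\mathcal H$. So let $\mathcal H=\mathbb C^d$, and let $m$ be left Haar measure.

Let $\Pi$ be a Poisson process on $G\times[0,\lambda]$ with intensity $m\otimes\mathrm{Leb}$. Join $p=(x,s)$ and $q=(y,t)$ when $x\sim y$, and assign them the matrix $u(x^{-1}y)+\delta_{pq}1$.

The graph is chordal, and the kernel is strictly positive on cliques. Since $m(U)<\infty$, the graph is almost surely locally finite, also after adding two fixed points. Let $K_\Pi$ be its canonical completion from Lemma 3. Its entries are measurable limits of finite completions and have norm at most $\|u(e)\|+1$.

For $x,y\in G$, add two distinct new points $p,q$ over $x,y$, and set
$$k_\lambda(x,y)=\mathbb E\,K_{\Pi\cup\{p,q\}}(p,q).$$
This kernel is invariant, because the law of $\Pi$ is invariant and the completion is canonical. It equals $u(x^{-1}y)$ when $x\sim y$.

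For $f\in C_c(G,\mathbb C^d)$, regarded as a function of the first coordinate, the multivariate Mecke formula [LP, Theorem 4.4] gives
$$\begin{aligned}
0&\le\mathbb E\sum_{p,q\in\Pi}\langle K_\Pi(p,q)f(q),f(p)\rangle\\
&=\lambda^2\iint\langle k_\lambda(x,y)f(y),f(x)\rangle\,dm(x)\,dm(y)
+\lambda\int\langle(u(e)+1)f,f\rangle\,dm.
\end{aligned}\tag{8}$$

For a probability density $\phi\in C_c(G)$, define the invariant kernel
$$k_{\lambda,\phi}(x,y)=\iint k_\lambda(xs,yt)\phi(s)\phi(t)\,dm(s)\,dm(t).$$
Let $k_\phi$ be a pointwise cluster point as $\lambda\to\infty$. Applying (8) to $f(z)=\sum_i\phi(x_i^{-1}z)\xi_i$ and dividing by $\lambda^2$ shows that $k_\phi$ is positive semidefinite.

Now let the support of $\phi$ shrink to $e$, and take another cluster point. It is invariant and positive semidefinite. Since $U$ is open and $u$ is continuous, it equals $u(x^{-1}y)$ whenever $x\sim y$.

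### Part 2

Apply Lemma 2 to the nonempty open sets $\alpha$ with $\alpha^{-1}\alpha\subseteq U$, using
$$\alpha\sim\beta\iff\alpha^{-1}\beta\subseteq U,\qquad
\alpha\perp\beta\iff\alpha^{-1}\beta\cap\overline U=\emptyset.$$
Its hypothesis holds because an open set not contained in $U$ is not contained in $\overline U$. Small neighbourhoods of the vertices of a hole of $U$ form a hole in this graph. We obtain a hole of open sets $\alpha_1,\dots,\alpha_n$ whose non-consecutive terms are related by $\perp$.

Choose $x_i\in\alpha_i$, and let $ds$ be right Haar measure. Take a real $f\in C_c(G)$ with $\int f^2\,ds=1$, supported so near $e$ that each $f_i(s)=f(sx_i^{-1})$ is supported in $\alpha_i$. With $c$ as in (1), define
$$u_{ij}(g)=c_{ij}\int f_i(s)f_j(sg)\,ds.$$
These entries are coefficients of the right regular representation, so they belong to $B(G)$.

Given a finite clique $\{y_a\}$ and vectors $\xi_a\in\mathbb C^n$, put $F_i(s)=\sum_a\xi_a(i)f_i(sy_a)$. Then
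$$\sum_{a,b}\langle u(y_a^{-1}y_b)\xi_b,\xi_a\rangle
=\int\sum_{i,j}c_{ij}\overline{F_i(s)}F_j(s)\,ds.$$
For each $s$, the indices with $F_i(s)\neq0$ form a clique of the cycle. So the integrand is nonnegative, and $u$ is positive definite on $U$.

Finally, $u_{ij}(x_i^{-1}x_j)=c_{ij}$. A positive definite extension $\hat u$ of $u|_U$ would give a positive semidefinite matrix $(\hat u_{ij}(x_i^{-1}x_j))_{i,j}$ agreeing with $c$ on the cycle. This is impossible. ∎

## 7. Consequences

**Proposition 4.** *Let $G$ be a second countable locally compact group, and let $E$ be a symmetric set equal to the closure of its interior $U$. Assume $E^*$ is a positivity domain, as it is in the setting of [LLT, Theorem 5.6]. Then $E^*$ satisfies Theorem A(ii) if and only if $e\in U$ and $U$ is chordal.*

*Proof.* Inversion preserves null sets. We may therefore test condition (iii) on $\kappa=\{(x,y):x^{-1}y\in E\}$.

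Suppose (iii) holds. Then $\kappa$ contains a non-null square, so $e\in U$ by Steinhaus's theorem. The set $U$ is the interior of its closure. If it were not chordal, the open sets constructed in the proof of Theorem B(2) would form a measurable hole.

Conversely, suppose $e\in U$ and $U$ is chordal. Countably many small open sets provide the sets $X_k$. Let $\alpha,\beta$ be relatively compact measurable sets with $\alpha^{-1}\beta\subseteq E$. The image of product measure on $\alpha\times\beta$ under $(x,y)\mapsto x^{-1}y$ has the continuous density $z\mapsto m(\alpha\cap\beta z^{-1})$. This density vanishes off $E$, hence off $U$. So almost every pair in $\alpha\times\beta$ is adjacent.

It follows that almost every tuple chosen from a measurable hole would be a hole of $U$. Hence there is no measurable hole. ∎

Thus Theorem B contains [LLT, Theorem 5.6], since agreement on $U$ implies agreement on $E$ by continuity. For connected groups the answer is complete.

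**Corollary 5.** *Let $G$ be any connected locally compact group. Let $U\neq G$ be a symmetric neighbourhood of $e$ that is the interior of its closure. The following are equivalent.*

1. *Every continuous matrix-valued positive definite function on $U$ has a positive definite extension to $G$.*
2. *The same holds for weakly continuous operator-valued functions.*
3. *$U$ is chordal.*
4. *$U=\{g:gJ\cap J\ne\emptyset\}$ for a continuous transitive action on $\mathbb R$ and a bounded open interval $J$.*

*Proof.* Combine Theorems B and D with the fact that interval graphs are chordal. ∎

In $\mathbb R^d$, these domains are exactly the slabs $\{x:|\langle x,\theta\rangle|<1\}$, $\theta\neq0$. A compact connected group has none.
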